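# The nonextensive parameter for anisotropic, differentially rotating systems and the exact power-law distributions around a magnetized body

Claude

*Autonomous unpublished manuscript*

**Abstract** We derive the equation of the nonextensive parameter for power-law distributions with a temperature tensor, an arbitrary unsteady flow and a variable index $q$. It holds for every collision term that is even in the peculiar velocity, and $q$ is found to be necessarily uniform. We then determine which of these distributions exist in a collisionless plasma around a rotating magnetized body, for an arbitrary current-free multipole field. If the internal field has no symmetry axis, the temperature is isotropic, whatever the electric and gravitational fields. For steady fields the plasma then corotates rigidly, and the magnetic and Coriolis terms drop out of the equation of the $q$-parameter. A symmetry axis allows only one further family, which is anisotropic and rotates differentially. Exceptions can occur only for dipole and two-centre fields with potentials that are not of vacuum type. The Earth, Jupiter and Saturn serve as examples.

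-----------------------------------------

Power-law velocity distributions are widely used for stellar systems and space plasmas. In nonextensive statistical mechanics [1] they are written as

$$f=N\left[1-(1-q)\frac{m(\mathbf v-\mathbf u)^2}{2k_BT}\right]^{1/(1-q)},\tag{1}$$

where $m$ is the particle mass, $\mathbf u$ the bulk velocity, $T$ the temperature parameter and $N$ an amplitude. For $1<q<7/5$ this is the $\kappa$-distribution of space physics [2].

Du related $q$ to the temperature gradient in a gravitational field [3] and in an electrostatic field [4]. Yu and Du added a magnetic field [5] and then rotation [6]. For a force $\mathbf F_1+\alpha\,\mathbf v\times\mathbf F_2$ they obtained [6]

$$k_B\nabla T=(1-q)\,[\mathbf F_1+\alpha\,\mathbf u\times\mathbf F_2].\tag{2}$$

Their derivation takes a steady state, a scalar temperature, constant $\mathbf u$ and $q$, and a vanishing $q$-collision term [7]. It therefore does not cover differential rotation. Nor does it determine which flows and temperatures a given field can support.

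Parts of this existence problem have been treated elsewhere. Locally isotropic solutions of kinetic equations were studied in [8,9], and local Maxwellians under velocity-independent forces were recently classified in [10]. Ellipsoidal distributions in a gravitational field go back to Oort and Chandrasekhar [11,12], and we use their link with integrals of motion quadratic in the velocities. Anisotropic $\kappa$-distributions in a rotating magnetosphere have been constructed from the approximately conserved magnetic moment [13].

The equations for an exact quadratic integral in a magnetic field are known [14]. The classifications built on them, such as [15,16], prescribe the leading terms of two commuting time-independent integrals and solve for the fields. For axisymmetric multipole fields, Will [17] found an extra quadratic integral in the two-centre gravitational potential (see also [18]), but was unable to find one when a magnetic multipole field is present. Separable systems with two magnetic centres appear in [19,20]. To our knowledge, the problem has not been solved for a general multipole magnetic field with an unspecified potential.

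We first extend Eq. (2) to tensor temperatures and arbitrary flows, and apply the result to self-gravitating systems. The main part of the work is then the classification for space plasmas. Three planetary examples and the conclusions follow.

Let the force per unit mass be

$$\mathbf g(\mathbf r,t)+\mathbf v\times\mathbf b(\mathbf r,t),\qquad \mathbf g=\mathbf F_1/m,\quad \mathbf b=\alpha\mathbf F_2/m.\tag{3}$$

For particles of charge $-e$ in fields that are steady in a frame rotating with angular velocity $\boldsymbol\omega$,

$$\mathbf g=-\nabla V,\qquad V=\varphi_g-\frac em\varphi_c-\frac12\omega^2R^2,\qquad \mathbf b=2\boldsymbol\omega-\frac{e}{mc}\mathbf B.\tag{4}$$

Here $\varphi_g$ and $\varphi_c$ are the gravitational and electric potentials in that frame, and $\mathbf R$ is the vector distance from the axis. A self-gravitating system has $e=0$. The kinetic equation is

$$\partial_tf+\mathbf v\cdot\nabla f+(\mathbf g+\mathbf v\times\mathbf b)\cdot\nabla_vf=C(f).\tag{5}$$

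With $Q=1-q$ and $\mathbf w=\mathbf v-\mathbf u$, we replace Eq. (1) by

$$f=N(1-QX)^{1/Q},\qquad X=\tfrac12\,\mathbf w\cdot\Theta^{-1}\mathbf w,\qquad \Theta=k_B\mathsf T/m,\tag{6}$$

read as $Ne^{-X}$ where $Q=0$. The amplitude $N>0$, the flow $\mathbf u$, the index $q$ and the symmetric positive definite tensor $\mathsf T$ are smooth functions of $(\mathbf r,t)$. They are defined on a connected open region $\mathcal D$ during some time interval, and the fields are smooth there too. Eq. (5) is imposed where $1-QX>0$. No boundary conditions are needed.

We assume that $C(f)$ is even in $\mathbf w$. Since $f$ is even in $\mathbf w$, this holds for any local operator that commutes with translations and inversion of the velocity. The Boltzmann, Landau and $q$-collision terms of a single species are of this kind. Friction against a drifting second species is not.

Take $\mathbf w$ as the independent velocity variable and define

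$$\mathbf G=\mathbf g+\mathbf u\times\mathbf b-\frac{d\mathbf u}{dt},\qquad \frac d{dt}=\partial_t+\mathbf u\cdot\nabla .\tag{7}$$

The parts of Eq. (5) that are odd and even in $\mathbf w$ are

$$\mathbf w\cdot\nabla f+\mathbf G\cdot\nabla_wf=0,\tag{8}$$

$$\frac{df}{dt}+[\mathbf w\times\mathbf b-(\mathbf w\cdot\nabla)\mathbf u]\cdot\nabla_wf=C(f).\tag{9}$$

As in the isotropic theory [9], collisions are absent from the odd part. Insert $\ln f=\ln N-X-QX^2/2-Q^2X^3/3-\cdots$ in Eq. (8), and put $\Lambda=\mathbf G\cdot\Theta^{-1}\mathbf w$. The terms of degree one, three and five in $\mathbf w$ give

$$\mathbf w\cdot\nabla\ln N=\Lambda,\qquad \mathbf w\cdot\nabla X+QX\Lambda=0,$$

$$\tfrac12X^2\,\mathbf w\cdot\nabla Q+QX(\mathbf w\cdot\nabla X+QX\Lambda)=0 .$$

The last two relations force $\nabla Q=0$. Writing the second in the variable $\Theta^{-1}\mathbf w$, we obtain

$$\nabla q=0,\qquad \Theta\,\nabla\ln N=\mathbf G,\tag{10}$$

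$$\Theta_{il}\partial_l\Theta_{jk}+\Theta_{jl}\partial_l\Theta_{ki}+\Theta_{kl}\partial_l\Theta_{ij}=Q\,(G_i\Theta_{jk}+G_j\Theta_{ki}+G_k\Theta_{ij}).\tag{11}$$

Conversely, under these conditions the left side of Eq. (8), divided by $f$, is $\Lambda-(\Lambda-QX\Lambda)/(1-QX)=0$. Contraction of Eq. (11) with $(\Theta^{-1})_{jk}$ now gives the first result.

**Result I.** *For the distribution (6) and any collision term even in $\mathbf w$, the odd part of the kinetic equation is equivalent to Eqs. (10) and (11). Every solution therefore has spatially uniform $q$ and satisfies*

$$\frac{k_B}{5}\left[2\,\nabla\cdot\mathsf T+\mathsf T\,\nabla\ln\det\mathsf T\right]=(1-q)\left[\mathbf F_1+\alpha\,\mathbf u\times\mathbf F_2-m\frac{d\mathbf u}{dt}\right].\tag{12}$$

For a scalar temperature the left side is $k_B\nabla T$, and a constant flow then returns Eq. (2). If $T_i$ is a smooth eigenvalue of $\mathsf T$ with smooth unit eigenvector $\mathbf e_i$, contracting Eq. (11) three times with $\mathbf e_i$ gives

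$$k_B\,\mathbf e_i\cdot\nabla T_i=(1-q)\,m\,\mathbf e_i\cdot\mathbf G\qquad(\text{no sum}).\tag{13}$$

Each principal temperature thus obeys the scalar law along its own axis.

For $1<q<7/5$, put $\kappa+1=1/(q-1)$ and introduce the physical temperature $\tilde{\mathsf T}=m\langle\mathbf{ww}\rangle/k_B=2\mathsf T/(7-5q)$. Eq. (12) becomes

$$\left(\kappa-\tfrac32\right)\frac{k_B}{5}\left[2\,\nabla\cdot\tilde{\mathsf T}+\tilde{\mathsf T}\,\nabla\ln\det\tilde{\mathsf T}\right]=-m\mathbf G .\tag{14}$$

From here on we take $C(f)=0$. The operator in Eq. (9) preserves the degree in $\mathbf w$. Applied to $\ln f$, it must therefore annihilate both $X$ and $QX^2$, so $dq/dt=0$ and $q$ is a constant. Eq. (5) then says that $I=(1-f^Q)/Q$, or $-\ln f$ if $Q=0$, is an integral of motion. This integral is quadratic:

$$I=\tfrac12\mathbf v\cdot\mathsf K\mathbf v+\mathbf s\cdot\mathbf v+I_0,\qquad \mathsf K=N^Q\Theta^{-1},\qquad \mathbf s=-\mathsf K\mathbf u .\tag{15}$$

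The cubic terms in its time derivative require $\partial_{(i}K_{jk)}=0$. On a connected region, the solutions of this Killing equation are exactly the quadratic forms in $\mathbf v$ and $\mathbf L=\mathbf r\times\mathbf v$ [14]:

$$\mathbf v\cdot\mathsf K\mathbf v=\mathbf L\cdot\mathsf A\mathbf L+2\,\mathbf L\cdot\mathsf M\mathbf v+\mathbf v\cdot\mathsf H\mathbf v .\tag{16}$$

The matrices depend on time only, and $\mathsf A$ and $\mathsf H$ are symmetric. Define the symmetric tensor $\mathsf S(\mathsf K,\mathbf b)$ by $\mathbf v\cdot\mathsf S\mathbf v=\mathsf K\mathbf v\cdot(\mathbf v\times\mathbf b)$. The terms of degree two, one and zero give

$$\tfrac12\partial_t\mathsf K+\operatorname{sym}\nabla\mathbf s+\mathsf S(\mathsf K,\mathbf b)=0,\tag{17a}$$

$$\partial_t\mathbf s+\nabla I_0+\mathsf K\mathbf g+\mathbf b\times\mathbf s=0,\tag{17b}$$

$$\partial_tI_0+\mathbf s\cdot\mathbf g=0,\tag{17c}$$

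where sym denotes the symmetric part.

If the temperature is a scalar, the Killing equation gives $\mathsf K=\beta_0(t)\mathsf 1$. Then $\mathsf S=0$, and Eq. (17a) shows that $\mathbf s$ has the form

$$\mathbf s_1=\lambda\mathbf r+\mathbf o\times\mathbf r+\mathbf p,\qquad \lambda=-\dot\beta_0/2,\tag{18}$$

with $\mathbf o$ and $\mathbf p$ depending on time only. We recover the known fact [8,10] that an isotropic distribution has no shear. Differential rotation needs a temperature tensor.

***Rotating self-gravitating systems*** -- Consider a steady axisymmetric azimuthal flow with angular velocity $\Omega(R,z)$ relative to the rotating frame. Then $d\mathbf u/dt=-\Omega^2\mathbf R$, and

$$\mathbf G=-\nabla\varphi_g+(\omega+\Omega)^2\mathbf R .$$

Only the inertial angular velocity appears. Eq. (2), applied to this flow, would give $\omega^2+2\omega\Omega$ in place of $(\omega+\Omega)^2$, and hence a value of $q$ that depends on the frame.

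In the midplane of a disc, where the radial direction is a principal axis, Eq. (13) reads

$$\frac{k_B}{m}\frac{\partial T_R}{\partial R}=-(1-q)\,\frac{v_c^2-\bar v^2}{R},\qquad v_c^2=R\frac{\partial\varphi_g}{\partial R},\quad \bar v=(\omega+\Omega)R.\tag{19}$$

Thus $q$ links the radial temperature gradient to the lag of the mean rotation behind the circular speed. The classical ellipsoidal solutions [11,12], with $\bar v\propto R/(1+\mathrm{const}\cdot R^2)$, show that such sheared states exist.

***Rotating space plasmas*** -- Suppose that $\nabla\times\mathbf B=0$ in some shell $r_1<r<r_2$ around the body, however thin, and that $\mathcal D$ meets this shell. Currents elsewhere are arbitrary. In the shell, Gauss's separation gives

$$\mathbf b=\nabla\chi+\nabla\chi' .\tag{20}$$

The internal potential $\chi$ is harmonic for $r>r_1$. It is $O(r^{-2})$ at infinity because there is no monopole. The external potential $\chi'$ is harmonic for $r<r_2$ and includes the Coriolis term $2\boldsymbol\omega\cdot\mathbf r$. We assume that $\chi\not\equiv0$.

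The two parts can be separated by the following *splitting rule*. Let one function be defined for $r>r_1$ and tend to zero at infinity, and let another be defined for $r<r_2$. If both are annihilated by $(\nabla^2)^3$ and they agree on an open part of the shell, then both vanish. Indeed, they are analytic, so they join into a bounded solution on all of space. Its Fourier transform is supported at the origin, so it is a polynomial, and hence zero. The rule applies to sums of harmonic functions multiplied by polynomials of degree at most two.

We also note that, for $\mathbf b$ free of curl and divergence and $\mathbf s_1$ of the form (18),

$$\nabla\times(\mathbf b\times\mathbf s_1)=\nabla(\mathbf s_1\cdot\mathbf b)+\lambda\mathbf b .\tag{21}$$

Both sides equal $(\mathbf s_1\cdot\nabla)\mathbf b+2\lambda\mathbf b-\mathbf o\times\mathbf b$.

*Elimination of the flow.* Eq. (17a) does not contain $\mathbf g$. We remove $\mathbf s$ from it with the Saint-Venant operator of elasticity,

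$$(\operatorname{inc}\mathsf S)_{ij}=\epsilon_{ikl}\epsilon_{jmn}\partial_k\partial_mS_{ln},$$

which annihilates $\operatorname{sym}\nabla\mathbf s$. Define

$$\mathbf U=\mathsf A(\mathbf r\times\mathbf b)+\mathsf M\mathbf b,\qquad \mathbf W=\mathsf M^{T}(\mathbf r\times\mathbf b)+\mathsf H\mathbf b,$$

so that $\mathsf K\mathbf b=\mathbf U\times\mathbf r+\mathbf W$. We claim that, for $\mathbf b$ free of curl and divergence,

$$\operatorname{inc}\mathsf S(\mathsf K,\mathbf b)=\operatorname{sym}\nabla\mathbf Z+(\nabla\cdot\mathbf U)\,\mathsf 1,\qquad \mathbf Z=\nabla\times(\mathsf K\mathbf b).\tag{22}$$

Quadratic forms are spanned by squares, so it suffices to take $\mathsf K=\boldsymbol\zeta\boldsymbol\zeta$ with $\boldsymbol\zeta=\mathbf o\times\mathbf r+\mathbf p$. Put $h=\boldsymbol\zeta\cdot\mathbf b$ and $\mathbf y=\mathbf b\times\boldsymbol\zeta$. Then $\mathbf U=h\mathbf o$ and $\mathsf S=\operatorname{sym}(\boldsymbol\zeta\mathbf y)$, and Eq. (21) gives $\nabla\times\mathbf y=\nabla h$. Hence

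$$\epsilon_{jmn}\partial_m(\zeta_ly_n)=\zeta_l\,\partial_jh+y_lo_j-\delta_{jl}\,\mathbf o\cdot\mathbf y .$$

Applying $\epsilon_{ikl}\partial_k$ and symmetrizing, we see that $\operatorname{inc}\mathsf S$ is the symmetric part of $(\nabla\partial_jh\times\boldsymbol\zeta)_i+3o_i\partial_jh$. On the other hand, $\mathbf Z=\nabla h\times\boldsymbol\zeta+2h\mathbf o$ gives

$$\partial_jZ_i=(\nabla\partial_jh\times\boldsymbol\zeta)_i+3o_i\,\partial_jh-\delta_{ij}\,\mathbf o\cdot\nabla h .$$

This proves Eq. (22).

Now apply inc to Eq. (17a) at a fixed time. The term $\operatorname{inc}\partial_t\mathsf K$ is constant in space, and $\operatorname{inc}\mathsf S(\mathsf K,\nabla\chi)=O(r^{-3})$. By the splitting rule, the latter vanishes.

Use Eq. (22) with $\nabla\chi$ in place of $\mathbf b$. Its trace gives $\nabla\cdot\mathbf U=0$. Then $\operatorname{sym}\nabla\mathbf Z=0$, so $\mathbf Z$ is a rigid motion, and it vanishes because it decays. Expanding $\mathbf Z=\nabla\times(\mathbf U\times\mathbf r+\mathbf W)$, we reach

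$$\nabla\cdot\mathbf U=0,\qquad (2+\mathbf r\cdot\nabla)\mathbf U+\nabla\times\mathbf W=0 .\tag{23}$$

These conditions involve only $\mathsf K$ and the internal field.

*Reduction to algebra.* In Maxwell's representation of multipoles,

$$\chi=\sum_{j\ge l}\Phi_j(\nabla)\frac1r,\qquad \Phi_l\neq0,\quad l\ge1 .$$

Each $\Phi_j(\mathbf k)$ is a homogeneous polynomial of degree $j$, unique modulo $k^2=\mathbf k\cdot\mathbf k$. We work with the formal series $\Phi=\sum\Phi_j$, always modulo $k^2$. On $\Phi$, the operator $\nabla$ acts as multiplication by $\mathbf k$. The operator $\mathbf r\times\nabla$ acts as $\mathbf J=\mathbf k\times\nabla_k$, and $\mathbf r\cdot\nabla$ acts as $-1-\mathcal E$, where $\mathcal E\Phi_j=j\Phi_j$. We have

$$\mathbf k\cdot\mathbf J\Phi=0,\qquad \mathbf k\times\mathbf J\Phi=\mathbf k\,\mathcal E\Phi .\tag{24}$$

Eqs. (23) become

$$\mathbf k\cdot\mathsf A\mathbf J\Phi+(\mathbf k\cdot\mathsf M\mathbf k)\Phi=0,\tag{25a}$$

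$$(\mathcal E-1)(\mathsf A\mathbf J\Phi+\mathsf M\mathbf k\,\Phi)=\mathbf k\times(\mathsf M^T\mathbf J\Phi+\mathsf H\mathbf k\,\Phi).\tag{25b}$$

The complex cone $k^2=0$ is parametrized by $k_1+ik_2=z_1^2$, $k_1-ik_2=-z_2^2$, $k_3=z_1z_2$. This embeds our series in the power series in $z_1,z_2$, so nonzero factors may be cancelled. In these variables

$$J_3=\tfrac i2\,(z_1\partial_{z_1}-z_2\partial_{z_2}).$$

Three facts will be used.

(i) A quadratic form annihilated by $J_3$ is a combination of $k^2$ and $k_3^2$. The reason is that $z_1^2z_2^2$ is the only quartic monomial that $J_3$ annihilates.

(ii) The real vectors $\mathbf o$ with $\mathbf o\cdot\mathbf J\Phi_l=0$ lie on one line. They form a subspace closed under the cross product, so two independent ones would give $\mathbf J\Phi_l=0$, contrary to Eq. (24).

(iii) If $\mathbf s_1=\lambda\mathbf r+\mathbf o\times\mathbf r+\mathbf p$ satisfies $\mathbf s_1\cdot\nabla\chi+\lambda\chi=0$, then $\mathbf s_1$ is zero or a rotation about a symmetry axis of $\chi$. There is at most one such axis.

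To prove (iii), take the lowest order, $\mathbf o\cdot\mathbf J\Phi_l=\lambda l\Phi_l$. The eigenvalues of $\mathbf o\cdot\mathbf J$ are imaginary, so $\lambda=0$, and $\chi$ is constant on the orbits of $\mathbf s_1$. For a translation or a screw motion of nonzero pitch, distant orbits escape to infinity, which would force $\chi\equiv0$. Two distinct axes would be parallel by (ii), and the difference of their rotations would be a translation.

*Solution of the algebraic equations.* The lowest order of Eq. (25b) is $(l-1)\mathsf A\mathbf J\Phi_l=0$. If $l\ge2$, fact (ii) shows that $\mathsf A$ has rank at most one. If $l=1$, choose the axes so that $\Phi_1=\mu k_3$. The lowest order of Eq. (25a) is then $J_3(\mathbf k\cdot\mathsf A\mathbf k)=0$, and (i) applies. In both cases, with a unit vector $\mathbf n$ along a suitable third axis,

$$\mathsf A=\beta_1\mathbf{nn}+\beta_2\mathsf 1,\qquad \beta_2=0\ \text{ unless }\ l=1 .$$

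Suppose that $\beta_1\ne0$. Eq. (25a) reads

$$\beta_1z_1z_2\,J_3\Phi+(\mathbf k\cdot\mathsf M\mathbf k)\Phi=0 .$$

If $z_1^j$ is the highest power of $z_1$ dividing $\Phi$, the first term is divisible by $z_1^{j+1}$. Hence $z_1$ divides $\mathbf k\cdot\mathsf M\mathbf k$, and by the same argument so does $z_2$. Thus $\mathbf k\cdot\mathsf M\mathbf k=k_3\,\mathbf p\cdot\mathbf k$ for some vector $\mathbf p$. Cancelling $k_3$ gives

$$(\beta_1\mathbf n\times\mathbf r+\mathbf p)\cdot\nabla\chi=0,$$

and by taking the real part we may suppose $\mathbf p$ real. By (iii), $\chi$ has a symmetry axis parallel to $\mathbf n$. Let $\boldsymbol\xi$ be the field of rotation about it with unit angular velocity. The tensor $\boldsymbol\xi\boldsymbol\xi$ has $\mathbf U=\mathbf W=0$, so we may subtract $\beta_1\boldsymbol\xi\boldsymbol\xi$ from $\mathsf K$.

It remains to treat $\mathsf A=\beta_2\mathsf 1$. Eq. (25a) then makes the symmetric part of $\mathsf M$ a multiple of $\mathsf 1$, which does not contribute to Eq. (16). We may therefore write $\mathsf M\mathbf v=\mathbf d\times\mathbf v$.

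If $\beta_2=0$, the lowest order of Eq. (25b) is

$$l\,(\mathbf d\times\mathbf k)\Phi_l=(\mathbf k\cdot\mathbf d)\,\mathbf J\Phi_l .$$

Its cross product with $\mathbf k$ gives $2l\,\mathbf k(\mathbf k\cdot\mathbf d)\Phi_l=0$, so $\mathbf d=0$. Eq. (25b) now reduces to $\mathbf k\times\mathsf H\mathbf k=0$. Another cross product gives $\mathbf k\cdot\mathsf H\mathbf k=0$, so $\mathsf H$ is a multiple of $\mathsf 1$.

If $\beta_2\neq0$, scale it to one and remove $\mathbf d$ by completing the square $|(\mathbf r+\mathbf d)\times\mathbf v|^2$. This shifts the origin, which does not affect the condition $\operatorname{inc}\mathsf S=0$. With $\eta=\mathbf k\cdot\mathsf H\mathbf k$, Eq. (25b) and its cross product with $\mathbf k$ are

$$(j-1)\mathbf J\Phi_j=\tfrac12\Phi_{j-2}\,\mathbf J\eta,\qquad j(j-1)\Phi_j=\eta\,\Phi_{j-2}.$$

Since $\Phi_0=0$, the even terms vanish, and $\Phi_3=\eta\Phi_1/6$. The third component of the first relation at $j=3$ becomes $\frac13\Phi_1J_3\eta=\frac12\Phi_1J_3\eta$. By (i), $\eta=a^2k_3^2$ with $a^2$ real. The recursion gives $\Phi=\mu\sinh(ak_3)/a$, that is,

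$$\chi=\frac{\mu}{2a}\left(\frac1{r_-}-\frac1{r_+}\right),\qquad r_\pm=\sqrt{x^2+y^2+(z\mp a)^2}.\tag{26}$$

We call this a two-centre field. It includes imaginary $a$ and the point dipole, $a\to0$. Its midpoint is fixed by $\Phi_2=0$, and $a^2$ is then fixed by $\Phi_3$. We have proved the following.

**Result II.** *Let the distribution (6) solve the collisionless equation. Suppose that, at some instant, $\mathcal D$ meets a shell in which Eq. (20) holds with $\chi\not\equiv0$. Then, at that instant and throughout $\mathcal D$,*

$$N^{1-q}\,\Theta^{-1}=\beta_0\mathsf 1+\beta_1\boldsymbol\xi\boldsymbol\xi+\beta_2\mathsf K_a,\qquad \mathsf K_a=r^2\mathsf 1-\mathbf{rr}+a^2\mathbf{nn}.\tag{27}$$

*The second term is absent unless $\chi$ has a symmetry axis. The third is absent unless $\chi$ is a two-centre field, in which case $\mathbf r$ is measured from its midpoint. The field $\mathbf g$ is arbitrary, and all fields may depend on time.*

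*Steady fields without an axis.* Now let $\mathbf b$ and $\mathbf g=-\nabla V$ be independent of time. The distribution may still depend on time. The curl of Eq. (17b) is

$$\nabla\times(\partial_t\mathbf s+\mathbf b\times\mathbf s)=\nabla\times(\mathsf K\nabla V).\tag{28}$$

By Eq. (21), a term $\mathbf s_1$ of the form (18) contributes $\nabla\Xi$ to the left side in the shell, where

$$\Xi=2\,\dot{\mathbf o}\cdot\mathbf r+(\mathbf s_1\cdot\nabla+\lambda)(\chi+\chi').\tag{29}$$

If $\chi$ has no axis, Result II gives $\mathsf K=\beta_0\mathsf 1$. Hence $\mathbf s=\mathbf s_1$ and $\nabla\Xi=0$. The splitting rule gives $(\mathbf s_1\cdot\nabla+\lambda)\chi=0$, and (iii) gives $\mathbf s_1=0$. Thus $\beta_0$ is constant, and Eqs. (17b) and (17c) yield

$$I=\beta_0E+\mathrm{const},\qquad E=\tfrac12v^2+V.\tag{30}$$

*Steady fields with an axis.* Suppose that $\chi$ has an axis. We take the shell to be centred on this axis, and $\mathcal D$ to be a region of revolution inside the shell. Then $\boldsymbol\xi=\mathbf n\times\mathbf r$, and $R=|\boldsymbol\xi|$ is the distance from the axis. No symmetry of $\chi'$ or $V$ is assumed.

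For a two-centre field only, we make two more assumptions. The shell is centred on the midpoint, and $V$ is of *vacuum type*, meaning a finite sum of polynomials times functions harmonic in the shell. The potential (4) is of this type when the mass and charge in the shell are negligible.

We first show that $\beta_2=0$, which needs proof only for the field (26). For real $a\ne0$, put $\mathbf r_\pm=\mathbf r\mp a\mathbf n$ and $\mathbf L_\pm=\mathbf r_\pm\times\mathbf v$. Then $\mathbf v\cdot\mathsf K_a\mathbf v=\mathbf L_+\cdot\mathbf L_-+a^2v^2$. In the field $\mathbf r_+/r_+^3$ the acceleration is $\dot{\mathbf v}=-\mathbf L_+/r_+^3$, so

$$2\,\mathbf v\cdot\mathsf S\mathbf v=(\mathbf r_+\times\dot{\mathbf v})\cdot(2a\,\mathbf n\times\mathbf v)=-2a\,(\boldsymbol\xi\cdot\mathbf v)\,\mathbf v\cdot\nabla r_+^{-1}.$$

Combining the two centres, and continuing analytically in $a^2$, we get

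$$\mathsf S(\mathsf K_a,\nabla\chi)=-\operatorname{sym}\nabla(\tau\boldsymbol\xi),\qquad \tau=\frac\mu2\left(\frac1{r_+}+\frac1{r_-}\right).$$

Likewise $\mathsf S(\boldsymbol\xi\boldsymbol\xi,\nabla\chi)=-\operatorname{sym}\nabla(\psi_0\boldsymbol\xi)$, where

$$\nabla\psi_0=\boldsymbol\xi\times\nabla\chi,\qquad \psi_0=\frac\mu{2a}\left(\frac{z+a}{r_-}-\frac{z-a}{r_+}\right).$$

Eq. (17a) therefore gives

$$\mathbf s=(\beta_1\psi_0+\beta_2\tau)\boldsymbol\xi+\mathbf s',\qquad \operatorname{sym}\nabla\mathbf s'=-\tfrac12\partial_t\mathsf K-\mathsf S(\mathsf K,\nabla\chi').$$

The last tensor is analytic in the ball $r<r_2$ and is annihilated by inc. By Saint-Venant's theorem it is a symmetrized gradient there, of a field obtained by integration along rays. Since $\mathbf s'$ differs from that field by a rigid motion, it extends to the ball as a convergent series of homogeneous polynomials. The same argument applies to $\partial_t\mathbf s'$. Eq. (28) thus holds in the whole shell by analyticity.

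Expand Eq. (28) along rays in absolutely convergent Laurent series in $r$. The functions $\chi$, $\psi_0$, $\tau$ and the internal part of $V$ are series of polynomials divided by odd powers of $r$. Differentiation, and multiplication by series of polynomials, preserve this form. In such a series the coefficient of $r^{-4}$ is odd under $\mathbf r\to-\mathbf r$. A series of polynomials has no $r^{-4}$ term at all.

The only term of Eq. (28) that is of neither kind is

$$\nabla\times[\nabla\chi\times(\beta_1\psi_0+\beta_2\tau)\boldsymbol\xi]=-\beta_2\nabla\tau\times\nabla\psi_0=\frac{2\beta_2\mu^2z\,\boldsymbol\xi}{r^6}+O(r^{-6}),$$

where we used the leading terms $\tau\simeq\mu/r$ and $\psi_0\simeq\mu R^2/r^3$. Its $r^{-4}$ coefficient is even, so nothing can cancel it. Hence $\beta_2=0$.

Next apply inc to Eq. (17a) with $\mathsf K=\beta_0\mathsf 1+\beta_1\boldsymbol\xi\boldsymbol\xi$. The function $h=\boldsymbol\xi\cdot\mathbf b=\boldsymbol\xi\cdot\nabla\chi'$ is harmonic in the ball and has zero mean on circles about the axis. Since $\operatorname{inc}(\boldsymbol\xi\boldsymbol\xi)=6\,\mathbf{nn}$, Eq. (22) gives

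$$3\dot\beta_1\mathbf{nn}+\beta_1\left[\operatorname{sym}\nabla\mathbf Z+(\partial_zh)\mathsf 1\right]=0,\qquad \mathbf Z=\nabla\times(h\boldsymbol\xi).$$

The trace gives $\dot\beta_1+\beta_1\partial_zh=0$, and the mean over a circle gives $\dot\beta_1=0$.

If $\beta_1\neq0$, then $\partial_zh=0$, and $\mathbf Z=(2h+\mathbf r\cdot\nabla h)\mathbf n$ has zero symmetrized gradient. So $2h+\mathbf r\cdot\nabla h$ is constant. The Taylor series at the origin shows that $h$ is constant, and its zero mean gives $h=0$. Thus $\beta_1\ne0$ forces the whole field $\mathbf b$ to be axisymmetric.

When $h=0$, Eq. (21) provides a flux function $\psi$ in the shell with $\nabla\psi=\boldsymbol\xi\times\mathbf b$. It is axisymmetric, analytic and not constant. Eq. (17a) now gives $\mathbf s=\beta_1\psi\boldsymbol\xi+\mathbf s_1$, the first term being omitted if $\beta_1=0$. Since $\mathbf b\times\psi\boldsymbol\xi=-\psi\nabla\psi$ has no curl, Eq. (28) becomes

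$$\nabla\Xi=\beta_1\nabla\times[\boldsymbol\xi\,(\boldsymbol\xi\cdot\nabla V)].$$

The right side is perpendicular to $\boldsymbol\xi$, so $\Xi$ is axisymmetric. The right side also averages to zero over rotations about the axis, because $\boldsymbol\xi\cdot\nabla V$ does. Therefore $\nabla\Xi=0$.

The splitting rule and (iii) now give $\lambda=0$ and $\mathbf s_1=\sigma(t)\boldsymbol\xi$. Eq. (29) reduces to $\Xi=2\dot\sigma z+\sigma h$, which is constant in space. Averaging over circles yields $\dot\sigma=0$ and $\sigma h=0$. So $\beta_0$, $\beta_1$ and $\sigma$ are all constants.

If $\beta_1=\sigma=0$, we return to Eq. (30). Otherwise $h=0$ and $\mathbf s=(\sigma+\beta_1\psi)\boldsymbol\xi$. By Eq. (17b), $\partial_tI_0$ is constant in space, and by Eq. (17c) it equals $(\sigma+\beta_1\psi)\,\boldsymbol\xi\cdot\nabla V$. This product has zero mean on circles, so it vanishes. Its first factor is nonzero on a dense set, so $V$ is axisymmetric. Integrating Eq. (17b), we find

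$$I=\beta_0E+\sigma P+\tfrac12\beta_1P^2+\mathrm{const},\qquad P=\boldsymbol\xi\cdot\mathbf v+\psi .\tag{31}$$

Conversely, the energy $E$ is conserved in steady fields, and the canonical angular momentum $P$ is conserved in axisymmetric ones. Eqs. (30) and (31) therefore give solutions $f=(1-QI)^{1/Q}$, which have the form (6) wherever $\mathsf K$ is positive definite and $1-QI>0$ at $\mathbf v=\mathbf u$.

From Eq. (15), the flow is $\mathbf u=\Omega\boldsymbol\xi$, and the two meridional principal temperatures share the value $T=mN^Q/(k_B\beta_0)$. The angular velocity and the azimuthal temperature are

$$\Omega=-\frac{\sigma+\beta_1\psi}{\beta_0+\beta_1R^2},\qquad T_\phi=\frac{\beta_0\,T}{\beta_0+\beta_1R^2}.\tag{32}$$

Since $\nabla N$ is meridional, Eq. (10) gives $k_B\nabla T=Qm\mathbf G$. This completes the classification.

**Result III.** *In the setting of Result II, let $\mathbf b$ and $\mathbf g=-\nabla V$ be the steady fields (4).*

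*(a) If the internal magnetic field has no symmetry axis, then for every smooth $V$ the only solutions of the form (6), steady or not, are given by Eq. (30). They are isotropic, have $\mathbf u=0$, and satisfy*

$$k_B\nabla T=(1-q)\left[e\nabla\varphi_c-m\nabla\varphi_g+m\omega^2\mathbf R\right].\tag{33}$$

*(b) If it has an axis, let the shell be centred on that axis and let $\mathcal D$ be a region of revolution inside it. For a two-centre field, assume also that the shell is centred on the midpoint and that $V$ is of vacuum type. Then the only further solutions are given by Eqs. (31) and (32), and they exist exactly when $\mathbf b$ and $V$ are both axisymmetric. When the axis is the spin axis, they satisfy*

$$k_B\nabla T=(1-q)\left[e\left(\nabla\varphi_c-c^{-1}\mathbf u\times\mathbf B\right)-m\nabla\varphi_g+m(\omega+\Omega)^2\mathbf R\right].\tag{34}$$

The equations of the $\kappa$-parameter follow on replacing $T$ by $\tilde T$ and $1-q$ by $-1/(\kappa-\frac32)$. Outside the two-centre case the potential is unrestricted, so the result covers any self-consistent ambipolar field.

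The restriction on $V$ in the two-centre case cannot simply be dropped. A rotating dipole has $\mathbf b=\nabla\times\boldsymbol{\mathcal A}$ with $\boldsymbol{\mathcal A}=(\mu\mathbf n/r^3+\boldsymbol\omega)\times\mathbf r$. For $V=V_0(r)-\mathcal A^2/2$ and canonical momentum $\boldsymbol\pi=\mathbf v+\boldsymbol{\mathcal A}$, the Hamiltonian is

$$\tfrac12\pi^2-(\mu\mathbf n/r^3+\boldsymbol\omega)\cdot(\mathbf r\times\boldsymbol\pi)+V_0(r).$$

It conserves $|\mathbf r\times\boldsymbol\pi|^2$, which has $\beta_2\ne0$. This is a system of the type studied in [19,20].

The derivation of Eqs. (27), (30) and (31) did not use the positivity of $\mathsf K$, so it classifies all quadratic integrals. In particular, an axisymmetric body with a harmonic potential and a nonzero magnetic multipole field has no quadratic Carter-like constant. This accounts for the negative outcome of the search in [17].

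**Examples** -- The lowest Gauss coefficients $g_j^m$, $h_j^m$ can decide which case applies. If a field with nonzero dipole has an axis, then about any origin $\Phi_2$ is $\Phi_1$ times a linear form. The quadrupole polynomial

$$\tfrac12g_2^0(3z^2-r^2)+\sqrt3\,z(g_2^1x+h_2^1y)+\tfrac{\sqrt3}2\left[g_2^2(x^2-y^2)+2h_2^2xy\right]$$

must therefore vanish on a complex null vector perpendicular to the dipole. For a dipole tilted by $\theta\le90^\circ$, this vector can be chosen with $|z|=\sin\theta$ and $|x\pm iy|=1\mp\cos\theta$. With $A_m=[(g_2^m)^2+(h_2^m)^2]^{1/2}$, the triangle inequality gives a necessary condition for an axis:

$$A_2\cos\theta\le A_1\sin\theta+\tfrac{\sqrt3}2\,|g_2^0|\sin^2\theta .\tag{35}$$

Table 1: Test of condition (35) with rounded coefficients, in μT, from IGRF-13 for 2020 [21] and JRM09 [22].

| Body | $\theta$ | $\lvert g_2^0\rvert$ | $A_1$ | $A_2$ | Left side | Right side |
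|---|---|---|---|---|---|---|
| Earth | 9.4° | 2.5 | 4.2 | 1.8 | 1.8 | 0.7 |
| Jupiter | 10.3° | 12 | 71 | 52 | 51 | 13 |

Both model fields violate the condition, so neither has a symmetry axis, even a tilted or displaced one. By Result II, every exact collisionless distribution (6) in these fields is isotropic. If the fields are steady in the frame of the planet, the plasma corotates and obeys Eq. (33), which has no magnetic or Coriolis term.

Saturn's internal field is axisymmetric to the accuracy of the measurements [23]. A two-centre field with centres at heights $z_\pm$ has $g_j^0\propto z_+^j-z_-^j$, and hence

$$g_4^0=\frac{2g_2^0g_3^0}{g_1^0}-\frac{(g_2^0)^3}{(g_1^0)^2}.$$

Saturn has $g_1^0\approx21.14$, $g_2^0\approx1.58$ and $g_3^0\approx2.26$ μT [23]. These would require $g_4^0\approx0.33$ μT, whereas the measured value is about $0.1$ μT. The model field is therefore not of two-centre type, and Result III(b) applies to it for every smooth potential.

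In conclusion, Eq. (12) extends the equation of the nonextensive parameter to anisotropic temperatures and to sheared, unsteady flows. It does not require the collision term to vanish, and the uniformity of $q$ is derived along with it. For a collisionless plasma around a magnetized body, we have also found the states to which it applies. Without a symmetry axis of the internal field, the temperature is isotropic and steady fields allow only rigid corotation. With an axis, the rotation law and the anisotropy are those of Eq. (32).

One case remains incomplete. For a two-centre field with a potential that is not of vacuum type, we have determined the form (27) of the temperature tensor, but have not listed the potentials that allow $\beta_2\neq0$. The classification also requires a current-free shell and concerns exact solutions only. It does not address stability, and it does not exclude approximate anisotropic states built on adiabatic invariants [13].
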